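\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\RC{{\mathcal R}}
\def\V{{\mathcal V}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\X{{\mathcal X}}
\def\Tr{\operatorname{Tr}}
\def\Law{\operatorname{Law}}
\def\emp{\widehat{\mu}^n}

\title{A short proof of the limit theorem for controlled McKean-Vlasov dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker showed that the empirical measures of near-optimal controls for $n$ interacting diffusions accumulate only at optimal controls of the associated McKean-Vlasov problem, and that every mixture of optimal controls arises in this way. We give a short, self-contained proof under the same hypotheses, which allow unbounded controls and a controlled, degenerate volatility. An elementary matrix inequality turns the relaxed state equation into an ordinary It\^o equation with Lipschitz coefficients. Martingale measures are then unnecessary, and one stability estimate gives both the moment bounds and the approximating controls. A separate argument shows that these controls can be taken strong, without the additional integrability conditions of the original statement.
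\end{abstract}

\maketitle

\section{Introduction}

Mean field control is the problem of steering a diffusion whose coefficients depend on its own law. A control $\alpha$ produces a state $X$ through the equation
\[
dX_t=b(t,X_t,\Law(X_t),\alpha_t)\,dt+\sigma(t,X_t,\Law(X_t),\alpha_t)\,dW_t,
\]
and earns the reward
\[
\E\left[\int_0^Tf(t,X_t,\Law(X_t),\alpha_t)\,dt+g(X_T,\Law(X_T))\right].
\]

The model is meant to describe a planner in charge of many particles. With $n$ particles and independent noises, the dynamics are
\begin{equation}\label{eq:strong}
dX^i_t=b(t,X^i_t,\emp_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\emp_t,\alpha^i_t)\,dW^i_t,\qquad \emp_t=\frac1n\sum_{k=1}^n\delta_{X^k_t},
\end{equation}
and the planner maximizes the average reward, with $\emp_t$ in place of the law. Lacker \cite[Theorem 2.11]{lacker} justified this interpretation. The empirical measures of near-optimal state-control pairs have precompact laws, and all limits are carried by the optimal relaxed controls of the mean field problem. He also proved a converse \cite[Theorem 2.12]{lacker}. This paper gives a simpler proof of both results in their original generality.

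We keep the plan of \cite{lacker}, which is to match an upper bound obtained by compactness with a lower bound obtained by coupling. The martingale computation in the first half goes back to Oelschl\"ager \cite{oelschlager} and G\"artner \cite{gartner}, and in a controlled setting to Budhiraja, Dupuis and Fischer \cite{bdf}. The coupling is the one in Sznitman \cite{sznitman}. Three observations remove most of the supporting theory.

The first concerns a relaxed control $\pi$, whose diffusion matrix is the average $\int\sigma\sigma^\top d\pi$. The square root of a degenerate Lipschitz matrix need not be Lipschitz, whereas an equation driven by martingale measures \cite{elkarouimeleard}, as in \cite{lacker}, retains the Lipschitz coefficient $\sigma$. But this particular square root \emph{is} Lipschitz, by the inequality of Araki and Yamagami \cite{araki}, which we reprove in a few lines. A relaxed system is therefore an ordinary It\^o equation. The second is that all the Gronwall arguments are instances of one stability estimate, Lemma \ref{le:stability}. The third is that compactness and semicontinuity pass from paths to measures, and on to laws of measures, by repeating one elementary step, Lemma \ref{le:lift}. An explicit function on path space then replaces Aldous' criterion. We also check the limiting martingale problem on the topological support of the limit, so that no countable separating class is needed. The converse theorem follows by density, with no appeal to the Krein-Milman theorem or to the existence of $n$-state optimizers.

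The converse in \cite{lacker} has a final clause, stating that under extra integrability conditions the approximating controls can be taken strong. Djete, Possama\"i and Tan \cite{dpt} pointed out that its proof uses an incorrect approximation result for martingale measures. They gave another proof, within a more general model with common noise, by passing from relaxed to weak and then to strong controls. We prove the clause by a single discretization, and without the extra conditions. On each short time interval the strong control replays the relaxed control of the preceding interval, which reproduces the law of the discretized noise exactly. This is a variant of classical chattering \cite{fleming,elkaroui}. As in \cite{dpt}, an initial stretch of the Wiener process supplies the randomization.

Relaxed controlled martingale problems come from \cite{elkaroui,haussmann}, and square roots of averaged diffusion matrices already appear in \cite{elkaroui}. Kotlov \cite{kotlov} has recently studied Brownian representations of relaxed dynamics without mean field interaction. One of them uses the square root of a residual covariance, and he also proves approximation by strict controls, for coefficients that are Lipschitz in the action as well. We claim no novelty for the matrix inequality or for the use of a square root in itself. Other limit theorems treat deterministic models \cite{flos} and interaction through the controls \cite{djete}. Rates of convergence for the values are obtained in \cite{cdjs,ddj,munoz}, under stronger structural assumptions that exclude controlled volatility.

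Section \ref{se:setup} states the model and the results, and Section \ref{se:estimates} contains the estimates. Section \ref{se:limits} proves the two halves of the argument, which are combined in Section \ref{se:proofs}. Strong controls are treated in Section \ref{se:strong}, which plays no part in the proof of the main theorem. No result of \cite{lacker} or \cite{dpt} is used.

\section{Model setup and main results}\label{se:setup}

Fix $p\ge1$. For a complete separable metric space $S$, let $\P^p(S)$ be the space of probability measures with finite $p$th moment, and let $\ell$ be its $p$-Wasserstein metric. We write $\langle\mu,u\rangle=\int u\,d\mu$. Vectors and matrices carry the Euclidean norm $|\cdot|$. In other spaces $|y|$ is the distance from $y$ to a base point, chosen in $\P^p(S)$ so that $|\mu|^p=\int|y|^p\mu(dy)$. We use three standard facts \cite[Chapter 6]{villani}. Convergence $\mu_k\to\mu$ in $\P^p(S)$ is equivalent to weak convergence together with $|\mu_k|\to|\mu|$. A tight set with bounded moments of some order greater than $p$ is precompact in $\P^p(S)$. Finitely supported measures are dense.

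The data are a horizon $T>0$, dimensions $d,d_W\ge1$, an initial law $\lambda$ on $\R^d$, and functions
\[
(b,\sigma,f):[0,T]\times\R^d\times\P^p(\R^d)\times A\to\R^d\times\R^{d\times d_W}\times\R,\qquad g:\R^d\times\P^p(\R^d)\to\R.
\]
The following assumptions hold throughout. They are those of \cite{lacker}, where our exponent $r$ is called $p'$.

\begin{assumptionA}
{\ }
\begin{enumerate}
\item[(A.1)] The action set $A$ is closed in a Euclidean space. We fix a point $a_0\in A$.
\item[(A.2)] We have $r>p\ge1\vee p_\sigma$, $r\ge2\ge p_\sigma\ge0$, and $\lambda\in\P^r(\R^d)$.
\item[(A.3)] Both $b$ and $\sigma$ are continuous, and both $f$ and $g$ are upper semicontinuous.
\item[(A.4)] For some constant $c_1$,
\begin{align*}
|b(t,x,\nu,a)|&\le c_1(1+|x|+|\nu|+|a|),\\
|\sigma(t,x,\nu,a)|^2&\le c_1(1+|x|^{p_\sigma}+|\nu|^{p_\sigma}+|a|^{p_\sigma}).
\end{align*}
\item[(A.5)] For some constants $c_2,c_3>0$,
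\begin{gather*}
-c_2\big(1+|x|^r+\langle\nu,|\cdot|^r\rangle\big)\le g(x,\nu)\le c_2(1+|x|^p+|\nu|^p),\\
-c_2\big(1+|x|^r+\langle\nu,|\cdot|^r\rangle+|a|^r\big)\le f(t,x,\nu,a)\le c_2(1+|x|^p+|\nu|^p)-c_3|a|^r.
\end{gather*}
\end{enumerate}
\end{assumptionA}

\begin{assumptionB}
The coefficients $b$ and $\sigma$ are Lipschitz in $(x,\nu)$, uniformly in $(t,a)$. The rewards $f$ and $g$ are continuous.
\end{assumptionB}

\subsection{Relaxed controls and path spaces}
Let $\V$ be the set of measures $q(dt,da)=dt\,q_t(da)$ on $[0,T]\times A$ that have Lebesgue first marginal and finite $p$th moment. The map $q\mapsto q/T$ identifies $\V$ with a closed subset of $\P^p([0,T]\times A)$, and $d_\V$ is the resulting metric. Let $\C^d=C([0,T];\R^d)$, with the supremum norm $\|\cdot\|$. We give $\X=\C^d\times\V$ the sum metric and the base point $(0,dt\,\delta_{a_0})$.

The canonical element of $\X$ is $(X,\Lambda)$. Its filtration $(\F_t)$ is generated by the variables $X_s$ and $\Lambda([0,s]\times D)$, for $s\le t$ and Borel $D\subset A$. As usual, we take a predictable $\P^p(A)$-valued version of $(\Lambda_t)$. For $m\in\P^p(\X)$, let $m_t$ be the law of $X_t$ under $m$. The map $(t,m)\mapsto m_t$ is continuous into $\P^p(\R^d)$, and $|m_t|\le|m|$.

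\subsection{The mean field problem}
For $\varphi\in C_c^\infty(\R^d)$ and $m\in\P^p(\X)$, set
\begin{align*}
\L\varphi(t,x,\nu,a)&=b(t,x,\nu,a)\cdot\nabla\varphi(x)+\tfrac12\Tr\big[\sigma\sigma^\top(t,x,\nu,a)\nabla^2\varphi(x)\big],\\
M^{m,\varphi}_t(x,q)&=\varphi(x_t)-\int_{[0,t]\times A}\L\varphi(s,x_s,m_s,a)\,q(ds,da).
\end{align*}
Since $p\ge1\vee p_\sigma$, condition (A.4) gives
\begin{equation}\label{eq:generator}
|\L\varphi(t,x,\nu,a)|\le C_\varphi(1+|x|^p+|\nu|^p+|a|^p).
\end{equation}
The set $\RC$ of \emph{relaxed controls} consists of those $m\in\P^p(\X)$ for which $m_0=\lambda$ and every $M^{m,\varphi}$ is an $m$-martingale. Any $m\in\P^p(\X)$ has a reward
\[
\Gamma(m)=\E^m\left[\int_{[0,T]\times A}f(t,X_t,m_t,a)\,\Lambda(dt,da)+g(X_T,m_T)\right]\in[-\infty,\infty).
\]
Put $v=\sup_{\RC}\Gamma$ and $\RC^*=\{m\in\RC:\Gamma(m)=v\}$.

\subsection{The $n$-state problems}
On $\X^n$, with canonical element $(X^i,\Lambda^i)_{i\le n}$, let $\emp=\frac1n\sum_i\delta_{(X^i,\Lambda^i)}$. The set $\RC_n$ consists of those $P\in\P^p(\X^n)$ under which the $X^i_0$ are i.i.d.\ with law $\lambda$ and
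\[
\varphi(X^1_t,\dots,X^n_t)-\sum_{i=1}^n\int_{[0,t]\times A}\L_i\varphi(s,X^1_s,\dots,X^n_s,a)\,\Lambda^i(ds,da)
\]
is a martingale for each $\varphi\in C_c^\infty(\R^{nd})$. Here $\L_i$ is $\L$ acting on the $i$th variable, with coefficients evaluated at $(s,X^i_s,\emp_s,a)$. The finite $p$th moment, which is part of the description of $\RC_n$ in \cite[Proposition 2.7]{lacker}, ensures that the reward
\[
J(P)=\E^P[\Gamma(\emp)]\in[-\infty,\infty)
\]
is defined. Put $v_n=\sup_{\RC_n}J$, and call $P\in\RC_n$ \emph{$\epsilon$-optimal} if $J(P)\ge v_n-\epsilon$.

A \emph{strong} control is the law of $(X^i,dt\,\delta_{\alpha^i_t}(da))_{i\le n}$ in the following situation. The initial states are i.i.d.\ with law $\lambda$. The $\alpha^i$ are progressively measurable for the augmented filtration of the initial states and $W^1,\dots,W^n$, with $\E\int_0^T|\alpha^i_t|^pdt<\infty$. The $X^i$ are the unique square-integrable solution of \eqref{eq:strong}. By It\^o's formula, strong controls belong to $\RC_n$.

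\subsection{The limit theorems}
The main theorem is the following.

\begin{theorem}\label{th:main}
Let $\epsilon_n\to0$, and let $P_n\in\RC_n$ be $\epsilon_n$-optimal. The laws $P_n\circ(\emp)^{-1}$ form a precompact sequence in $\P^p(\P^p(\X))$, and each limit point is supported on $\RC^*$. Moreover, $\RC^*$ is nonempty and closed, $v_n\to v\in\R$, and
\begin{equation}\label{eq:distance}
P_n\big(\ell(\emp,\RC^*)\ge\epsilon\big)\to0\qquad\text{for every }\epsilon>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:converse}
Let $Q$ be a probability measure on $\P^p(\X)$ supported on $\RC^*$. There are $\epsilon_n\to0$ and $\epsilon_n$-optimal $P_n\in\RC_n$ such that $P_n\circ(\emp)^{-1}\to Q$ in $\P^p(\P^p(\X))$. The $P_n$ can be chosen strong.
\end{theorem}

In \cite{lacker}, the last assertion requires $r=2$ and a moment of $\lambda$ of order greater than $2$. We derive it from the next result, which also shows that Theorem \ref{th:main} applies to controls that are near-optimal among strong controls.

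\begin{theorem}\label{th:strong}
Fix $n$, and let $P\in\RC_n$ satisfy $J(P)>-\infty$. There are strong controls $P^N$ such that $P^N\to P$ in $\P^p(\X^n)$ and $J(P^N)\to J(P)$ as $N\to\infty$.
\end{theorem}

\section{Basic estimates}\label{se:estimates}

The constant $C$ may change from line to line. Outside Section \ref{se:strong}, it never depends on $n$.

\subsection{The relaxed state equation}
For $\pi\in\P^p(A)$, define
\[
\bar b(t,x,\nu,\pi)=\int_Ab(t,x,\nu,a)\,\pi(da),\qquad
\bar\sigma(t,x,\nu,\pi)=\left(\int_A\sigma\sigma^\top(t,x,\nu,a)\,\pi(da)\right)^{1/2},
\]
where the square root is the positive semidefinite one. The following form of the Araki-Yamagami inequality \cite{araki} shows that $\bar\sigma$, like $\bar b$, is Lipschitz in $(x,\nu)$ uniformly in $(t,\pi)$.

\begin{lemma}\label{le:root}
Let $H,H'\in L^2(\pi;\R^{d\times d_W})$, and put $G=(\int HH^\top d\pi)^{1/2}$ and $G'=(\int H'H'^\top d\pi)^{1/2}$. Then $|G-G'|^2\le2\int|H-H'|^2d\pi$.
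\end{lemma}

\begin{proof}
Let $(u_i)$ be an orthonormal eigenbasis of $G$, with eigenvalues $s_i\ge0$. The functions $H^\top u_i$ are orthogonal in $L^2(\pi;\R^{d_W})$ and have norms $s_i$. Thus $H^\top u_i=s_ie_i$, where $e_i=0$ if $s_i=0$ and the other $e_i$ are orthonormal. Define $u_j',s_j',e_j'$ in the same way, and put
\[
K=\sum_is_i^2+\sum_js_j'^2=|G|^2+|G'|^2=\|H\|_{L^2}^2+\|H'\|_{L^2}^2.
\]
The inequality $2yz\le y^2+z^2$, used twice, and Bessel's inequality give
\begin{align*}
2\langle H,H'\rangle_{L^2}&=2\sum_{i,j}s_is_j'\,(u_i\cdot u_j')\,\langle e_i,e_j'\rangle_{L^2}\\
&\le\sum_{i,j}s_is_j'(u_i\cdot u_j')^2+\sum_{i,j}\frac{s_i^2+s_j'^2}{2}\langle e_i,e_j'\rangle_{L^2}^2\le\Tr(GG')+\frac K2.
\end{align*}
Hence $|G-G'|^2=K-2\Tr(GG')\le2K-4\langle H,H'\rangle_{L^2}=2\|H-H'\|_{L^2}^2$.
\end{proof}

Set $\rho=2r/(p\wedge2)$. By (A.2), we have $\rho>2$, $\rho\ge r$ and $\rho p_\sigma/2\le r$. Since $|\bar\sigma|^2=\int|\sigma|^2d\pi$, condition (A.4) and Jensen's inequality yield
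\begin{equation}\label{eq:growth}
\big(|\bar b|^r+|\bar\sigma|^r+|\bar\sigma|^\rho\big)(t,x,\nu,\pi)\le C\Big(1+|x|^r+|\nu|^r+\int_A|a|^r\pi(da)\Big).
\end{equation}

Each $P\in\RC_n$ is the law of processes $(X^i,\Lambda^i)_{i\le n}$ that satisfy
\begin{equation}\label{eq:sde-n}
dX^i_t=\beta^i_t\,dt+\gamma^i_t\,dB^i_t,\qquad(\beta^i_t,\gamma^i_t)=(\bar b,\bar\sigma)(t,X^i_t,\emp_t,\Lambda^i_t),
\end{equation}
on a filtered probability space with independent $d$-dimensional Wiener processes $B^i$. This is the usual passage from a martingale problem to a weak solution. Test functions that are linear or quadratic on large balls show that $(X^i-X^i_0-\int_0^\cdot\beta^idt)_{i\le n}$ is a continuous local martingale with bracket $\int_0^\cdot\gamma\gamma^\top dt$, where $\gamma=\operatorname{diag}(\gamma^1,\dots,\gamma^n)$. Any such local martingale equals $\int_0^\cdot\gamma\,dB$ for a Wiener process $B$ on an extension of the space \cite[Theorem II.7.1$'$]{ikeda}. In the same way, each $m\in\RC$ is the law of a solution $(X,\Lambda)$ of
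\begin{equation}\label{eq:sde-mf}
dX_t=\bar b(t,X_t,m_t,\Lambda_t)\,dt+\bar\sigma(t,X_t,m_t,\Lambda_t)\,dB_t.
\end{equation}
Conversely, suppose a solution of \eqref{eq:sde-n} has finite $p$th moments and initial law $\lambda^{\otimes n}$. Then its law lies in $\RC_n$, by It\^o's formula and the bound \eqref{eq:generator} for each $\L_i$.

\subsection{Stability and oscillation}
The next lemma says that an approximate solution of an $n$-state system is close to the true solution, uniformly in $n$. Write $\mu^Y_t=\frac1n\sum_i\delta_{Y^i_t}$.

\begin{lemma}\label{le:stability}
Let $dY^i_t=\beta^i_tdt+\gamma^i_tdB^i_t$, $i\le n$, be It\^o processes on a common filtered space. Let $(b_i,\sigma_i)(t,x,\nu)$ be progressively measurable random coefficients, Lipschitz in $(x,\nu)$ with a deterministic constant $L$. Suppose that the defect
\[
\delta=\frac1n\sum_{i=1}^n\E\int_0^T\big|(b_i,\sigma_i)(t,Y^i_t,\mu^Y_t)-(\beta^i_t,\gamma^i_t)\big|^rdt
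\]
is finite. Then the system $dZ^i_t=b_i(t,Z^i_t,\mu^Z_t)dt+\sigma_i(t,Z^i_t,\mu^Z_t)dB^i_t$, $Z^i_0=Y^i_0$, has a unique continuous adapted solution, and
\[
\frac1n\sum_{i=1}^n\E\|Z^i-Y^i\|^r\le C\delta,
\]
where $C$ depends only on $L$, $r$, $T$ and the dimensions of a single particle and its noise.
\end{lemma}

\begin{proof}
We have $\ell(\mu^Z_t,\mu^Y_t)^r\le\frac1n\sum_i|Z^i_t-Y^i_t|^r$. So the equation for $Z-Y$ starts from zero and has Lipschitz random coefficients, whose values at zero lie in $L^r$. By It\^o's existence and uniqueness theorem it has a unique solution, and $e(t)=\frac1n\sum_i\E\sup_{s\le t}|Z^i_s-Y^i_s|^r$ is finite. Since $r\ge2$, the Burkholder-Davis-Gundy (BDG) and H\"older inequalities give $e(t)\le C\delta+C\int_0^te(s)ds$. Apply Gronwall's lemma.
\end{proof}

Let $w_h(x)=\sup_{|t-s|\le h}|x_t-x_s|$, and put $\kappa=r(1/2-1/\rho)>0$.

\begin{lemma}\label{le:oscillation}
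If $dY_t=\beta_tdt+\gamma_tdB_t$ and $T/h$ is an integer, then
\[
\E[w_h(Y)^r]\le Ch^\kappa\Big(1+\E\int_0^T(|\beta_t|^r+|\gamma_t|^\rho)\,dt\Big).
\]
\end{lemma}

\begin{proof}
The drift satisfies $w_h(\int_0^\cdot\beta\,dt)^r\le h^{r-1}\int_0^T|\beta_t|^rdt$, and $r-1\ge\kappa$. For $M=\int_0^\cdot\gamma\,dB$, cut $[0,T]$ into intervals $I_k$ of length $h$. Then $w_h(M)\le3\max_k\sup_{t\in I_k}|M_t-M_{kh}|$. Bounding the maximum by a sum and using BDG,
\[
\E[w_h(M)^\rho]\le C\sum_k\E\Big(\int_{I_k}|\gamma_t|^2dt\Big)^{\rho/2}\le Ch^{\rho/2-1}\,\E\int_0^T|\gamma_t|^\rho dt.
\]
Raise this to the power $r/\rho\le1$ and use Jensen's inequality.
\end{proof}

\subsection{From paths to measures}
Call $u:S\to[-\infty,\infty)$ \emph{tame} if it is upper semicontinuous and $u(y)\le C(1+|y|^p)$. Call $u:S\to[0,\infty]$ \emph{coercive} if its sublevel sets are compact and $|y|^r\le C(1+u(y))$. Both properties survive integration.

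\begin{lemma}\label{le:lift}
Let $S$ and $S'$ be complete separable metric spaces.
\begin{enumerate}
\item[(a)] If $u$ is tame on $S'\times S$, then $(z,\mu)\mapsto\int u(z,y)\mu(dy)$ is tame on $S'\times\P^p(S)$.
\item[(b)] If $u$ is coercive on $S$, then $\mu\mapsto\langle\mu,u\rangle$ is coercive on $\P^p(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound is clear. If $(z_k,\mu_k)\to(z,\mu)$, then $\delta_{z_k}\otimes\mu_k\to\delta_z\otimes\mu$ weakly, $|z_k|\to|z|$ and $|\mu_k|\to|\mu|$. Apply the portmanteau theorem to the nonnegative lower semicontinuous function $C(1+|z|^p+|y|^p)-u(z,y)$.

(b) A sublevel set is tight by Markov's inequality, has bounded $r$th moments, and is closed by the portmanteau theorem. It is therefore compact. Also $|\mu|^r\le\int|y|^rd\mu\le C(1+\langle\mu,u\rangle)$.
\end{proof}

We apply the lemma to the rewards and to the functions
\[
\Psi_0(x,q)=\|x\|^r+\int|a|^rq(dt,da),\qquad
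\Psi(x,q)=\Psi_0(x,q)+\sum_{j=0}^\infty2^{j\kappa/2}\,w_{T2^{-j}}(x)^r.
\]
Part (b) shows that $q\mapsto\int|a|^rdq$ is coercive on $\V$. By the Arzel\`a-Ascoli theorem, $\Psi$ is coercive on $\X$. Two more applications of (b) show that
\begin{equation}\label{eq:coercive}
Q\mapsto\int\langle m,\Psi\rangle\,Q(dm)\quad\text{is coercive on }\P^p(\P^p(\X)).
\end{equation}

\begin{lemma}\label{le:reward}
The function $\Gamma$ is tame. If $Q_k\to Q$ in $\P^p(\P^p(\X))$, then $\limsup_k\langle Q_k,\Gamma\rangle\le\langle Q,\Gamma\rangle$. If in addition
\begin{equation}\label{eq:moments}
\limsup_k\int\langle m,\Psi_0\rangle\,Q_k(dm)\le\int\langle m,\Psi_0\rangle\,Q(dm)<\infty,
\end{equation}
then $\langle Q_k,\Gamma\rangle\to\langle Q,\Gamma\rangle$.
\end{lemma}

\begin{proof}
The function $u=f(t,x_t,m_t,a)+g(x_T,m_T)/T$ is continuous and tame in $(t,a,x,q,m)$. Integrate it against $q$, then $m$, then $Q$, using Lemma \ref{le:lift}(a) each time. This proves the first two claims. By (A.5), for large $C$ the function
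\[
-u-C\big(1+\|x\|^r+T|a|^r+\langle m,\Psi_0\rangle\big)
\]
is nonpositive. It is upper semicontinuous, hence tame. Its integral against $q$ and $m$ is $-\Gamma(m)-CT(1+2\langle m,\Psi_0\rangle)$ whenever $\langle m,\Psi_0\rangle<\infty$. The same argument and \eqref{eq:moments} thus give $\liminf_k\langle Q_k,\Gamma\rangle\ge\langle Q,\Gamma\rangle$.
\end{proof}

\subsection{A bound for near-optimal controls}
The upper bounds in (A.5) give
\begin{equation}\label{eq:upper}
\Gamma(m)\le C\big(1+\E^m\|X\|^p\big)-c_3\,\E^m\int|a|^r\Lambda(dt,da).
\end{equation}
For the system \eqref{eq:sde-n}, the bound \eqref{eq:growth} gives
\begin{equation}\label{eq:coefficients}
\frac1n\sum_{i=1}^n\int_0^T\big(|\beta^i_t|^r+|\gamma^i_t|^\rho\big)dt\le C\big(1+\langle\emp,\Psi_0\rangle\big).
\end{equation}

\begin{lemma}\label{le:apriori}
There is a constant $C$ such that, for all $n$ and all $P\in\RC_n$,
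\[
|v_n|\le C,\qquad\E^P\langle\emp,\Psi\rangle\le C(1+|J(P)|).
\]
\end{lemma}

\begin{proof}
Let $K=\frac1n\sum_i\E^P\int|a|^r\Lambda^i(dt,da)$. If $K=\infty$, then $J(P)=-\infty$ by \eqref{eq:upper}. Otherwise, apply Lemma \ref{le:stability} to \eqref{eq:sde-n} with the constant processes $Y^i\equiv X^i_0$. By \eqref{eq:growth}, their defect is at most $C(1+K)$, so $\E^P\langle\emp,\Psi_0\rangle\le C(1+K)$. Lemma \ref{le:oscillation} and \eqref{eq:coefficients}, summed over $h=T2^{-j}$, improve this to
\[
\E^P\langle\emp,\Psi\rangle\le C(1+K).
\]
Since $p<r$, inequality \eqref{eq:upper} now yields $J(P)\le C(1+K)^{p/r}-c_3K\le C-c_3K/2$. This proves $v_n\le C$ and the second claim. Finally, Lemma \ref{le:stability} provides a solution of \eqref{eq:sde-n} with $\Lambda^i_t\equiv\delta_{a_0}$. For this solution $K=T|a_0|^r$, and the lower bounds in (A.5) give $J\ge-C$.
\end{proof}

\section{Limits of $n$-state controls}\label{se:limits}

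Theorem \ref{th:main} rests on two propositions. The first identifies limits as relaxed controls, and the second shows that every relaxed control with finite reward is a limit.

\begin{proposition}\label{pr:limits}
The set $\RC$ is closed. If $P_n\in\RC_n$ and $\inf_nJ(P_n)>-\infty$, then the laws $Q_n=P_n\circ(\emp)^{-1}$ form a precompact sequence in $\P^p(\P^p(\X))$, and each limit point is supported on $\RC$.
\end{proposition}

\begin{proposition}\label{pr:coupling}
If $m\in\RC$ and $\Gamma(m)>-\infty$, there are $P_n\in\RC_n$ such that $P_n\circ(\emp)^{-1}\to\delta_m$ in $\P^p(\P^p(\X))$ and $J(P_n)\to\Gamma(m)$.
\end{proposition}

\subsection*{Proof of Proposition \ref{pr:limits}}
Precompactness follows from Lemma \ref{le:apriori} and \eqref{eq:coercive}.

Take $\varphi\in C_c^\infty(\R^d)$, times $s<t$, and a bounded continuous $\F_s$-measurable function $\zeta$ on $\X$. Consider the functionals
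\[
F(m)=\big\langle m,\zeta\,(M^{m,\varphi}_t-M^{m,\varphi}_s)\big\rangle
\qquad\text{and}\qquad
F_0(m)=\langle m_0-\lambda,\varphi\rangle.
\]
The functions $\zeta$ generate $\F_s$ and are closed under products. By the monotone class theorem, $\RC$ is the common zero set of all these functionals.

Clearly $F_0$ is continuous. To treat $F$, let $\psi$ be the positive or negative part of $\L\varphi(u,x_u,m_u,a)$. By \eqref{eq:generator}, both $1_{[s,t]}(u)\psi$ and $-1_{(s,t)}(u)\psi$ are tame. Their integrals against any $q\in\V$ are opposite, because the first marginal of $q$ has no atoms. Lemma \ref{le:lift}(a) therefore shows that $M^{m,\varphi}_t-M^{m,\varphi}_s$ is continuous in $(m,x,q)$, with growth of order $p$. Applying the lemma again to $\pm\zeta(M^{m,\varphi}_t-M^{m,\varphi}_s)$ shows that $F$ is continuous. In particular, $\RC$ is closed.

Realize $P_n$ by \eqref{eq:sde-n}. It\^o's formula gives
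\[
F(\emp)=\frac1n\sum_{i=1}^n\int_s^t\zeta(X^i,\Lambda^i)\,\nabla\varphi(X^i_u)^\top\gamma^i_u\,dB^i_u.
\]
The summands are orthogonal, so $\E[F(\emp)^2]\le C/n$ by \eqref{eq:coefficients} and Lemma \ref{le:apriori}. The same bound holds for $F_0$, since the initial states are i.i.d. Any limit point $Q$ of $(Q_n)$ thus satisfies $\langle Q,|F|\wedge1\rangle=\langle Q,|F_0|\wedge1\rangle=0$. A continuous function that vanishes $Q$-almost everywhere vanishes at every point of the support of $Q$. Hence this support is contained in $\RC$. \hfill\qedsymbol

\subsection*{Proof of Proposition \ref{pr:coupling}}
Realize $m$ by \eqref{eq:sde-mf}. By \eqref{eq:upper}, $\E\int|a|^rd\Lambda<\infty$. Apply Lemma \ref{le:stability} with $n=1$, the coefficients $(\bar b,\bar\sigma)(t,x,m_t,\Lambda_t)$, and $Y\equiv X_0$. This gives $\E\|X\|^r<\infty$, so $\langle m,\Psi_0\rangle<\infty$.

On a product space, take independent copies $(X^i,\Lambda^i,B^i)$ of $(X,\Lambda,B)$, and let $\widetilde\mu^n=\frac1n\sum_{i\le n}\delta_{(X^i,\Lambda^i)}$. By the law of large numbers, almost surely $\widetilde\mu^n\to m$ weakly and $|\widetilde\mu^n|\to|m|$. The variables $\ell(\widetilde\mu^n,m)^r$ are bounded by $C(1+\langle\widetilde\mu^n,\Psi_0\rangle)$. These bounds are uniformly integrable, being averages of i.i.d.\ integrable variables. Therefore $\E[\ell(\widetilde\mu^n,m)^r]\to0$.

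Let $Z^1,\dots,Z^n$ solve the $n$-state system with the controls $\Lambda^i$, noises $B^i$ and initial states $X^i_0$. The $X^i$ solve the same system, except that $m_t$ replaces $\widetilde\mu^n_t$. By Lemma \ref{le:root}, their defect is at most $C\E[\ell(\widetilde\mu^n,m)^r]$. Lemma \ref{le:stability} gives
\[
\frac1n\sum_{i=1}^n\E\|Z^i-X^i\|^r\to0.
\]
Let $P_n\in\RC_n$ be the law of $(Z^i,\Lambda^i)_{i\le n}$, and let $\mu^n$ be the empirical measure of these pairs. Since $\ell(\mu^n,\widetilde\mu^n)^r\le\frac1n\sum_i\|Z^i-X^i\|^r$, the law of $\mu^n$ tends to $\delta_m$ in $\P^p(\P^p(\X))$. By Minkowski's inequality, $\E\langle\mu^n,\Psi_0\rangle\to\langle m,\Psi_0\rangle$. Lemma \ref{le:reward} gives $J(P_n)\to\Gamma(m)$. \hfill\qedsymbol

\section{Proofs of the limit theorems}\label{se:proofs}

\subsection*{Proof of Theorem \ref{th:main}}
By Lemma \ref{le:apriori}, the rewards $J(P_n)$ are bounded, so Proposition \ref{pr:limits} gives precompactness. Let $Q$ be the limit along a subsequence $(n_k)$. Then
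\[
v\le\liminf_kv_{n_k}\le\limsup_kv_{n_k}=\limsup_kJ(P_{n_k})\le\langle Q,\Gamma\rangle\le v.
\]
The first inequality comes from Proposition \ref{pr:coupling}, the third from Lemma \ref{le:reward}, and the last from $Q(\RC)=1$. Hence $v$ is finite, $v_{n_k}\to v$, and $\Gamma=v$ holds $Q$-almost surely. So $Q$ is supported on $\RC^*=\RC\cap\{\Gamma\ge v\}$. This set is therefore nonempty, and it is closed because $\Gamma$ is upper semicontinuous.

The set $\{m:\ell(m,\RC^*)\ge\epsilon\}$ is closed and $Q$-null, so \eqref{eq:distance} holds along $(n_k)$ by the portmanteau theorem. Every subsequence has a convergent subsequence. Thus \eqref{eq:distance} and $v_n\to v$ hold along the whole sequence. \hfill\qedsymbol

\subsection*{Proof of Theorem \ref{th:converse}}
For $m\in\RC^*$, let $P^m_n$ be the controls of Proposition \ref{pr:coupling}. Lemma \ref{le:apriori} and the lower semicontinuity in \eqref{eq:coercive} give $\langle m,\Psi\rangle\le C(1+|v|)$. So $\RC^*$ is bounded, and every probability measure on $\RC^*$ belongs to $\P^p(\RC^*)$. For such a measure $Q$, set
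\[
\Delta_n(Q)=\inf_{P\in\RC_n}\Big\{\ell\big(P\circ(\emp)^{-1},Q\big)+v_n-J(P)\Big\}.
\]
The set $\RC_n$ is convex and $J$ is affine. If $Q=\sum_j\theta_j\delta_{m^j}$ has finite support, the choice $P=\sum_j\theta_jP^{m^j}_n$ therefore shows that $\Delta_n(Q)\to0$, because $v_n\to v$. Such measures are dense, and each $\Delta_n$ is $1$-Lipschitz. Hence $\Delta_n(Q)\to0$ for every $Q$. Choose $P_n$ within $1/n$ of the infimum, and put $\epsilon_n=v_n-J(P_n)$.

By Theorem \ref{th:strong}, the infimum is unchanged when it is restricted to strong controls. This proves the last assertion. \hfill\qedsymbol

\section{From relaxed to strong controls}\label{se:strong}

It remains to prove Theorem \ref{th:strong}. Here $n$ is fixed, and constants may depend on it. We use the following sampling lemma \cite[Lemma 4.22]{kallenberg}. For a probability kernel $z\mapsto K_z$ into a Polish space, there is a jointly measurable map $\theta$ such that $\theta(z,U)$ has law $K_z$ when $U$ is uniform on $[0,1]$.

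\subsection*{Proof of Theorem \ref{th:strong}}
Realize $P$ by \eqref{eq:sde-n}. Lemma \ref{le:apriori} gives $\E\langle\emp,\Psi_0\rangle<\infty$. Write
\[
(b^i_X,\sigma^i_X)(t,a)=(b,\sigma)(t,X^i_t,\emp_t,a).
\]
For $N\ge2$, put $h=T/N$, $t_k=kh$ and $I_k=(t_k,t_{k+1}]$. All limits are taken as $N\to\infty$.

\smallskip
\textbf{Step 1: Gaussian increments.} For $1\le k<N$, define
\[
\Sigma^i_k=\int_{I_{k-1}}(\gamma^i_t)^2dt=\int_{I_{k-1}\times A}\sigma^i_X(\sigma^i_X)^\top d\Lambda^i,\qquad
G^i_k=(\Sigma^i_k/h)^{1/2}\,(B^i_{t_{k+1}}-B^i_{t_k}).
\]
Given the past at time $t_k$, the components of $G_k=(G^i_k)_{i\le n}$ are independent centered Gaussians with covariances $\Sigma^i_k$. We claim that
\begin{equation}\label{eq:grid}
\E\max_{1\le k\le N}\Big|X^i_{t_k}-X^i_0-\int_0^{t_{k-1}}\beta^i_tdt-\sum_{j=1}^{k-1}G^i_j\Big|^r\to0.
\end{equation}
Let $\gamma^{i,h}$ equal $0$ on $I_0$ and $(\Sigma^i_k/h)^{1/2}$ on $I_k$. The expression inside the norm is then
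\[
\int_{I_{k-1}}\beta^i_tdt+\int_0^{t_k}(\gamma^i_t-\gamma^{i,h}_t)\,dB^i_t.
\]
The $r$th power of the first term is at most $h^{r-1}\int_0^T|\beta^i_t|^rdt$. By Lebesgue's differentiation theorem and continuity of the square root, $\gamma^{i,h}\to\gamma^i$ almost everywhere. By Jensen's inequality, $\E\int_0^T|\gamma^{i,h}_t|^rdt\le\E\int_0^T|\gamma^i_t|^rdt<\infty$. These two facts imply convergence in $L^r$, and BDG gives \eqref{eq:grid}.

\smallskip
\textbf{Step 2: Replaying the control.} Let $\eta_k$ be the restriction of $(X^i,\Lambda^i)_{i\le n}$ to $[t_k,t_{k+1}]$. Apply the sampling lemma to the normalized restriction of $\Lambda^i$ to $I_{k-1}\times A$, with $(t-t_k)/h$ as the uniform variable. For $1\le k<N$, this gives paths $(\tau^i_t,\alpha^i_t)_{t\in I_k}$ with values in $[t_{k-1},t_k]\times A$. They are measurable functions of $(t,\eta_{k-1})$, and they satisfy
\begin{equation}\label{eq:replay}
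\int_{I_k}\psi(\tau^i_t,\alpha^i_t)\,dt=\int_{I_{k-1}\times A}\psi\,d\Lambda^i
\end{equation}
for every nonnegative or integrable $\psi$. Put $\alpha^i=a_0$ on $[0,h]$.

Now take the space of the strong formulation, with initial states $\xi^i$ and Wiener processes $W^i$. From $W^1_h$, extract independent uniform variables $U_0,\dots,U_{N-1}$. On this space we build a copy of the sequence
\begin{equation}\label{eq:sequence}
X_0,\ \eta_0,\ G_1,\ \eta_1,\ \dots,\ G_{N-1},\ \eta_{N-1},
\end{equation}
one term at a time, keeping the same notation. Begin with $X_0=\xi$. Use $U_k$ to sample $\eta_k$ from its original conditional law given the preceding terms. Once $\eta_{k-1}$ has been built, set
\[
G^i_k=\int_{I_k}\sigma^i_X(\tau^i_t,\alpha^i_t)\,dW^i_t.
\]
By induction, all terms preceding $G_k$ are known at time $t_k$, and hence so is this integrand. Given the past at time $t_k$, the $G^i_k$ are therefore independent centered Gaussians. By \eqref{eq:replay}, their covariances are exactly $\Sigma^i_k$. The terms preceding $\eta_k$ depend only on $\xi,U_0,\dots,U_{k-1}$ and the increments of the $W^i$ after time $h$, so they are independent of $U_k$.

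Each term thus has the correct conditional law, and the copy has the same law as \eqref{eq:sequence}. In particular, the $\eta_k$ join up to form $(X^i,\Lambda^i)_{i\le n}$ with law $P$, and \eqref{eq:grid} still holds. The copy of $X$ need not be adapted, but the controls $\alpha^i$ are predictable.

\smallskip
\textbf{Step 3: Convergence of the states.} Let $Y^i_t=\xi^i$ for $t\le h$, and for $t>h$ let
\[
Y^i_t=\xi^i+\int_h^tb^i_X(\tau^i_s,\alpha^i_s)\,ds+\int_h^t\sigma^i_X(\tau^i_s,\alpha^i_s)\,dW^i_s.
\]
By \eqref{eq:replay}, the expression inside the norm in \eqref{eq:grid} is $X^i_{t_k}-Y^i_{t_k}$. Lemma \ref{le:oscillation} gives $\E[w_h(X^i)^r+w_h(Y^i)^r]\to0$. For $Y^i$, the integrals in that lemma are bounded uniformly in $N$, by \eqref{eq:replay} and by \eqref{eq:growth} with $\pi=\delta_a$. Hence $\E\|Y^i-X^i\|^r\to0$.

We next estimate the defect of $Y$ in the system \eqref{eq:strong} with controls $\alpha^i$. Set
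\[
\omega^i_h(a)=\sup_{|t-s|\le2h}\big|(b^i_X,\sigma^i_X)(t,a)-(b^i_X,\sigma^i_X)(s,a)\big|.
\]
The interval $[0,h]$ contributes $O(h)$ to the defect. For $t>h$ we have $|t-\tau^i_t|\le2h$, so Assumption B gives
\[
\big|(b,\sigma)(t,Y^i_t,\mu^Y_t,\alpha^i_t)-(b^i_X,\sigma^i_X)(\tau^i_t,\alpha^i_t)\big|\le C\max_j\|Y^j-X^j\|+\omega^i_h(\alpha^i_t).
\]
By \eqref{eq:replay}, $\E\int_h^T\omega^i_h(\alpha^i_t)^rdt\le\E^P\int\omega^i_h(a)^r\Lambda^i(dt,da)$. The right side tends to zero by dominated convergence, since $\omega^i_h(a)\to0$ by continuity and $\omega^i_h(a)\le C(1+\max_j\|X^j\|+|a|)$. So the defect tends to zero. By Lemma \ref{le:stability}, the system \eqref{eq:strong} has a unique solution $Z$ starting from $\xi$, and $\E\|Z^i-X^i\|^r\to0$.

\smallskip
\textbf{Step 4: Convergence of the controls and rewards.} Let $q^i=dt\,\delta_{\alpha^i_t}(da)$. By \eqref{eq:replay},
\[
\E\int|a|^rdq^i\le h|a_0|^r+\E\int|a|^rd\Lambda^i.
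\]
Thus the law $P^N$ of $(Z^i,q^i)_{i\le n}$ is a strong control. To couple $q^i$ with $\Lambda^i$, move $(t,\alpha^i_t)$ to $(\tau^i_t,\alpha^i_t)$ for $t>h$. Match the remaining mass of $q^i$, on $[0,h]\times\{a_0\}$, with the mass of $\Lambda^i$ on $I_{N-1}\times A$. This gives
\[
\E\,d_\V(q^i,\Lambda^i)^p\le(2h)^p+\frac1T\,\E^P\int_{I_{N-1}\times A}(T+|a-a_0|)^p\,\Lambda^i(dt,da)\to0.
\]
Together with Step 3, this shows that $P^N\to P$ in $\P^p(\X^n)$. The empirical measure is a Lipschitz function on $\X^n$, so its laws converge in $\P^p(\P^p(\X))$. Step 3 and the first display of this step verify \eqref{eq:moments}. Lemma \ref{le:reward} now gives $J(P^N)\to J(P)$. \hfill\qedsymbol

\end{document}
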